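\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath,amscd}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\In}{\subset}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[An \'etale slice theorem for singular Riemannian foliations]{An \'Etale Slice Theorem for singular Riemannian foliations, with an application to homogeneity}
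\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Luna's \'Etale Slice Theorem for infinitesimal singular Riemannian foliations with compact leaves, where in general no group is present. Over every complex point, the complexified quotient map is modelled on the slice foliation at a real point. As an application, when all boundary multiplicities equal one, we reduce the homogeneity of a foliation to that of an explicit class of its slices.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{singular Riemannian foliation} divides a Riemannian manifold into connected, locally equidistant submanifolds, its \emph{leaves}, whose tangent spaces are spanned by smooth vector fields. Its local models are the \emph{infinitesimal} foliations: those of a Euclidean vector space $V$ having the origin as a leaf. The orbits of a connected subgroup of $\OO(V)$ form the \emph{homogeneous} examples. Inhomogeneous ones include most of the isoparametric foliations of \cite{FKM}, the octonionic Hopf foliation, and the many foliations built from Clifford systems in \cite{Radeschi14}.

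A good part of Invariant Theory survives the loss of the group. Let $(V,\F)$ be an infinitesimal foliation with compact leaves. Lytchak and Radeschi \cite{LR} showed that the algebra $A$ of \emph{basic} polynomials, those constant on leaves, is finitely generated. Mendes and Radeschi \cite{MR19} proved a smooth Slice Theorem and extended Schwarz's theorem on smooth invariants, and later studied such algebras intrinsically \cite{MR20}. These results concern real points. Much of the strength of Invariant Theory, however, comes from the complexified quotient map
\[
\pi:V_\C\longrightarrow Z=\operatorname{Spec}(A\otimes\C)
\]
and its \emph{null cone} $N=\pi^{-1}(\pi(0))$. Arguments using codimension or sheaf cohomology need all complex points. For groups these are controlled by Luna's \'Etale Slice Theorem \cite{Luna}, which underlies for instance Schwarz's lifting theorem \cite{Schwarz80}. Luna's theorem and its extension to stacks \cite{AHR} start from a closed orbit with reductive stabilizer, and a foliation provides no stabilizers.

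Our main result is that the theorem nevertheless holds for foliations. Fix $p\in V$, with leaf $L$ and normal space $\nu$. Let $\F^p$ be the (disconnected) slice foliation of $\nu$, let $A^p$ be its algebra of basic polynomials, and let $\pi^p:\nu_\C\to Z^p$ be its complexified quotient map, with null cone $N^p$. Write $K_\C\In\OO(\nu_\C)$ for the group fixing every element of $A^p$, and $\nu^0\In\nu$ for the space of vectors $u$ such that $\langle u,\cdot\rangle\in A^p$. Restricting basic polynomials to $p+\nu$ defines a morphism $e:Z^p\to Z$.

\begin{maintheorem}[\'Etale Slice Theorem]
\label{MT:slice}
Let $(V,\F)$ be an infinitesimal foliation with compact leaves.
\begin{enumerate}[a)]
\item For every $p\in V$, the Zariski closure $L_\C\In V_\C$ of the leaf $L$ is smooth. Its normal bundle is $P_\C\times_{K_\C}\nu_\C$, for an algebraic principal $K_\C$-bundle $P_\C$ over $L_\C$.
\item The open set $U\In Z^p$ where $e$ is \'etale contains $\pi^p(0)$. If $E$ denotes the complexified normal exponential map, the square
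\[
\begin{CD}
P_\C\times_{K_\C}\nu_\C @>E>> V_\C\\
@VVV @VV\pi V\\
Z^p @>e>> Z
\end{CD}
\]
commutes, and is cartesian over $U$.
\item For every $c\in Z$ other than $\pi(0)$, there are a real point $p\neq0$ and a vector $w\in\nu^0_\C$ such that $\pi^p(w)\in U$ and $e(\pi^p(w))=c$.
\end{enumerate}
\end{maintheorem}

The Slice Theorem of \cite{MR19} describes a thin real tube around $L$. Part b) describes a Zariski open union of entire complex fibres. Part c) says that the charts centred at non-zero real leaves cover the complement of the null cone. Its proof borrows from Kempf and Ness \cite{KN} the idea of taking a shortest vector in a fibre. We show that such a vector lies on a polynomially convex copy of a real leaf, and we use the Oka--Weil Theorem and averaging in place of reductivity.

It follows that complexification creates no new local models:

\begin{maintheorem}
\label{MT:fibres}
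For every $c\in Z$ there are a real point $p$ and neighbourhoods $O$ of $c$ and $O'$ of $\pi(p)$, in the classical topology, such that the holomorphic maps $\pi^{-1}(O)\to O$ and $\pi^{-1}(O')\to O'$ are isomorphic. The fibre $\pi^{-1}(c)$ is algebraically isomorphic to $P_\C\times_{K_\C}N^p$. Up to isomorphism, $\pi$ has only finitely many fibres.
\end{maintheorem}

In the second part of the paper we apply Theorem \ref{MT:slice} to the question of which foliations are homogeneous. Homogeneity is known for irreducible polar foliations of rank at least three \cite{Thorbergsson}, for leaves of dimension at most three \cite{GG,Radeschi12}, and for regular foliations of spheres other than the octonionic Hopf fibration \cite{LW16}.

The connected slice foliation at a point is the product of a foliation by points and a foliation whose only point leaf is the origin. We call the latter factor the \emph{reduced slice}. A \emph{boundary point of multiplicity} $m\geq1$ is a point whose reduced slice consists of the concentric spheres in $\R^{m+1}$. We call an infinitesimal foliation \emph{critical} if, for every regular point $x$, the null cone meets the complexified normal space $(\nu_x)_\C$ in a subset of codimension at most two in $(\nu_x)_\C$.

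\begin{maintheorem}[Homogeneity]
\label{MT:homogeneous}
Let $(V,\F)$ be an infinitesimal foliation with compact leaves, all of whose boundary points, if any, have multiplicity one. Then $\F$ is homogeneous if and only if every critical reduced slice of $\F$, at any point including the origin, is homogeneous.
\end{maintheorem}

In particular, such a foliation is homogeneous as soon as it is reduced, is not critical, and has homogeneous slices at all non-zero points. The octonionic Hopf foliation shows that the second condition cannot be dropped. For polar foliations, Theorem \ref{MT:homogeneous} gives the multiplicity one case of Thorbergsson's theorem (Remark \ref{R:examples}), but it assumes neither polarity nor irreducibility.

To prove it, we deduce from Theorem \ref{MT:slice} that the sheaf of vertical vector fields is locally free off the null cone. We trivialize this sheaf on a projective plane inside a normal space, and extend the trivialization by the argument behind Horrocks' splitting criterion \cite{Horrocks}. The link between trivial tangent sheaves and linear actions is familiar from the theory of holomorphic foliations, see \cite{CP}.

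These results fall short of the main open problems of the subject. We do not classify the critical foliations, and we do not know whether Theorem \ref{MT:homogeneous} holds for higher multiplicities. We also leave open whether the lifting theorem of \cite{Schwarz80} extends to inhomogeneous foliations, and whether every transnormal system is a singular Riemannian foliation \cite{MR20,LW24}.

Section \ref{S:preliminaries} lists the known results that we use. Section \ref{S:slice} contains the proofs of Theorems \ref{MT:slice} and \ref{MT:fibres}, and Section \ref{S:homogeneous} that of Theorem \ref{MT:homogeneous}.

\section{Preliminaries}
\label{S:preliminaries}

Throughout, $(V,\F)$ is an infinitesimal foliation with compact leaves and $n=\dim V$. A point is \emph{regular} if its leaf has the maximal dimension $\ell$, and we put $k=n-\ell$. We write $L_x$ for the leaf through $x$ and $\nu_x$ for its normal space. A line normal to one leaf is normal to all the leaves it meets, and homotheties take leaves to leaves \cite{Molino}.

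The symbol $\langle\cdot,\cdot\rangle$ denotes the inner product and its complex \emph{bilinear} extension, with respect to which gradients are taken. The symbol $|\cdot|$ denotes the Hermitian norm. The shape operator of $L_x$ in the direction $w\in\nu_x$ is $S_w$, extended complex linearly in $w$. Leaves lie in spheres about the origin, so $x\in\nu_x$ and $S_x=-1$.

\begin{theorem}[\cite{LR}]
\label{T:LR}
Averaging over the leaves defines an operator $\Av$ which preserves smooth functions, commutes with the Laplacian, and preserves homogeneous polynomials of each degree. The algebra $A$ separates leaves and has finitely many homogeneous generators $\rho_1,\ldots,\rho_r$.
\end{theorem}

Consequently $A$ is closed under $(a,b)\mapsto\langle\nabla a,\nabla b\rangle$. Since $\Av$ is an $A$-linear retraction of $\R[V]$ onto $A$, the map $\pi$ is surjective and $Z$ is a normal irreducible variety. Its dimension is $k$.

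Fix $p\in V$, and put $L=L_p$ and $\nu=\nu_p$. The leaves of $\F^p$ are obtained by intersecting the leaves of $\F$ with a small ball in $p+\nu$, and extending by homotheties. Their connected components form an infinitesimal foliation $\F^p_0$. Let $K\In\OO(\nu)$ be the group of isometries preserving each leaf of $\F^p$.

\begin{theorem}[\cite{MR19}]
\label{T:MR}
With this notation:
\begin{enumerate}[a)]
\item Let $P$ be the set of pairs $(x,\phi)$, where $x\in L$ and $\phi:\nu\to\nu_x$ is a linear isometry such that $x+\phi v\in L_{p+v}$ for all $v$. Then $P$ is a principal $K$-bundle over $L$, and the normal exponential map identifies $\F$ on a thin tube around $L$ with $P\times_K\F^p_0$.
\item Smooth basic functions on this tube correspond, by restriction, to smooth $\F^p$-basic functions on a ball in $\nu$.
\item Every smooth basic function on $V$ is a smooth function of $\rho_1,\ldots,\rho_r$.
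\item $A^p$ is the algebra of invariants of a finite group acting on $\R[\nu]^{\F_0^p}$ by automorphisms induced by orthogonal maps. It is graded, finitely generated, and separates the leaves of $\F^p$.
\end{enumerate}
\end{theorem}

By part d), $\F^p$ also has an averaging operator $\Av^p$ with the properties in Theorem \ref{T:LR}, and $Z^p$ is irreducible of dimension $k$. The homogeneous Taylor terms at $0$ of a smooth $\F^p$-basic function lie in $A^p$.

If $u\in\nu^0$, then differentiation along $u$ preserves $A^p$, and hence so does translation by $u$. This translation therefore permutes the leaves of $\F^p$ isometrically, and commutes with $\Av^p$. On polynomials the same holds for $u\in\nu^0_\C$. The group $K_\C$ fixes $\nu^0_\C$, so each $w\in\nu^0_\C$ defines a complex normal field $w(x)=\phi w$ along $L$. Expanding $|x+\phi v|^2=|p+v|^2$ shows that $p\in\nu^0$ and $\phi p=x$.

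Finally, the leaf space $V/\F$ is the union of finitely many connected strata, the stratum through $L$ being locally the image of $p+\nu^0$. This is the usual consequence of Theorem \ref{T:MR}, by induction on dimension and compactness of the unit sphere.

\section{The \'Etale Slice Theorem}
\label{S:slice}

In this section we prove Theorems \ref{MT:slice} and \ref{MT:fibres}.

In subsection \ref{SS:bundle} we show that the real Slice Theorem is algebraic, which gives part a) of Theorem \ref{MT:slice}. In subsection \ref{SS:cartesian} we prove part b), by inverting the exponential map with the gradient of the squared distance. Subsection \ref{SS:complex} treats the points of $Z$ that do not come from real points.

\subsection{Complexified normal bundles}
\label{SS:bundle}

\begin{lemma}[Jets]
\label{L:jets}
For every $b\in A^p$ and every $j$, there is $a\in A$ such that $a(p+v)=b(v)+O(|v|^{j+1})$ for $v\in\nu$.
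\end{lemma}
\begin{proof}
By Theorem \ref{T:MR}b) and a cut-off, $b$ agrees near $0$ with the restriction of a smooth basic function on $V$. By Theorem \ref{T:MR}c) this function is $g\circ\rho$ with $g$ smooth. Replace $g$ by its Taylor polynomial of order $j$ at $\rho(p)$.
\end{proof}

Each $b\in A^p$ defines a function $\tilde b$ on the normal bundle $\nu L\In V\times V$, by $\tilde b(x,\phi v)=b(v)$. If $b$ is homogeneous of degree $j$ and $a$ is as in Lemma \ref{L:jets}, then $\tilde b(x,w)=\frac1{j!}\partial_w^ja(x)$. Thus every $\tilde b$ is the restriction of a polynomial on $V\times V$.

\begin{proof}[Proof of Theorem \ref{MT:slice}a)]
Choose $a\in A$ with $a(p+v)=\frac12|v|^2+O(|v|^3)$. At each $x\in L$ we have $\nabla a(x)=0$, and $Q(x)=\operatorname{Hess}a(x)$ is the orthogonal projection onto $\nu_x$. In particular the connected real algebraic set $L$ is a real analytic manifold, so $L_\C$ is irreducible of dimension $\dim L$. The polynomial identities
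\[
\nabla a=0,\qquad Q^2=Q,\qquad \operatorname{tr}Q=\dim\nu
\]
persist on $L_\C$. Hence the Zariski tangent space at any $x\in L_\C$ lies in $\ker Q(x)$, which has dimension $\dim L$. So $L_\C$ is smooth, and its normal bundle
\[
\nu L_\C=\{(x,w)\in L_\C\times V_\C\ |\ Q(x)w=w\}
\]
is an algebraic vector bundle on which $\langle\cdot,\cdot\rangle$ is non-degenerate. It is irreducible of dimension $n$, and $\nu L$ is Zariski dense in it. The functions $\tilde b$ therefore extend uniquely, and define a morphism $\tilde\pi:\nu L_\C\to Z^p$.

Let $\mathbf b=(b_1,\ldots,b_s)$ be homogeneous generators of $A^p$. Regard $\mathbf b$ as a vector in the $\OO(\nu)$-module $W=\bigoplus_i\operatorname{Sym}^{\deg b_i}\nu^*$. Its real orbit is compact, so its orbit under $\OO(\nu_\C)$ is closed in $W_\C$ \cite{Birkes}. Its stabilizer is $K_\C$. On the orthonormal frame bundle of $\nu L_\C$, consider the equivariant morphism
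\[
\Psi(x,\phi)=\big(\tilde b_i(x,\phi\,\cdot)\big)_i\in W_\C .
\]
The points $x$ over which $\Psi$ takes values in the orbit of $\mathbf b$ form a Zariski closed subset of $L_\C$. It contains $L$, so it is all of $L_\C$. Thus $P_\C=\Psi^{-1}(\mathbf b)$ is a reduction of the frame bundle to $K_\C$.
\end{proof}

Under the identification $\nu L_\C=P_\C\times_{K_\C}\nu_\C$, the map $\tilde\pi$ is induced by $\pi^p$. The exponential map is $E(x,w)=x+w$. The identity $\pi\circ E=e\circ\tilde\pi$ holds on $\nu L$, and hence everywhere. For $x\in L$, the map $E$ is a local biholomorphism at $(x,w)$ exactly when $1-S_w$ is invertible.

\subsection{The cartesian square}
\label{SS:cartesian}

\begin{lemma}[\'Etale criterion]
\label{L:criterion}
Let $w\in\nu^0_\C$. Suppose that for every $j$ and every $b\in A^p\otimes\C$, there is $a\in A\otimes\C$ such that $a(p+\cdot)$ and $b$ have the same $j$-jet at $w$. Then $e$ is \'etale at $\pi^p(w)$.
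\end{lemma}
\begin{proof}
Put $\zeta=\pi^p(w)$, and let $\mathfrak m$ be its maximal ideal. Translation by $w$ is an automorphism of $A^p\otimes\C$ which takes $\mathfrak m$ to the ideal generated by the homogeneous elements of positive degree. So, for $j$ at least the largest degree of a generator, $\mathfrak m^2$ contains every element whose $j$-jet at $w$ vanishes. The hypothesis then says that $e$ is surjective on cotangent spaces. Hence the map of completed local rings $\widehat\Sh_{Z,e(\zeta)}\to\widehat\Sh_{Z^p,\zeta}$ is surjective. Both rings have dimension $k$, and the first is a domain because $Z$ is normal. So this map is an isomorphism.
\end{proof}

\begin{lemma}
\label{L:closed}
The function field $\C(Z)$ is algebraically closed in $\C(V_\C)$.
\end{lemma}
\begin{proof}
Let $g\in\C(V_\C)$ be algebraic over $\C(Z)$. For some non-zero $a\in A\otimes\C$, the product $ag$ is integral over $A\otimes\C$, and therefore is a polynomial. It takes finitely many values on each leaf of $\F$. Leaves are connected, so $ag$ is basic.
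\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:slice}b)]
Lemmas \ref{L:jets} and \ref{L:criterion} give $\pi^p(0)\in U$. Put $Y=U\times_ZV_\C$. It is \'etale over $V_\C$, so it is smooth and each of its components dominates $V_\C$. Its generic fibre is the spectrum of $\C(Z^p)\otimes_{\C(Z)}\C(V_\C)$, which is a field by Lemma \ref{L:closed}. Thus $Y$ is irreducible of dimension $n$. We must show that
\[
\Theta=(\tilde\pi,E):\tilde\pi^{-1}(U)\longrightarrow Y
\]
is an isomorphism.

Regard $f=\frac12\langle v,v\rangle\in A^p$ as a regular function on $Y$. Since $Y\to V_\C$ is \'etale, $f$ has a gradient $\nabla f:Y\to V_\C$. Define
\[
\Xi:Y\to V_\C\times V_\C,\qquad \Xi(\zeta,y)=\big(y-\nabla f(\zeta,y),\ \nabla f(\zeta,y)\big).
\]
At real points $(x,w)$ near the zero section, $E$ is a local diffeomorphism and $f\circ\Theta=\frac12d(L,\cdot)^2\circ E$. The gradient of $\frac12d(L,\cdot)^2$ at $x+w$ is $w$. So $\Xi\circ\Theta$ is the identity at these points, and by Zariski density on all of $\tilde\pi^{-1}(U)$.

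In particular $\Theta$ is injective, so its image is dense in $Y$. The closed conditions $\Xi(\zeta,y)\in\nu L_\C$ and $\tilde\pi(\Xi(\zeta,y))=\zeta$ hold on this image, hence on $Y$. As $E(\Xi(\zeta,y))=y$, the morphism $\Xi$ is inverse to $\Theta$.
\end{proof}

\subsection{Charts at complex points}
\label{SS:complex}

We first express $\Av$ in terms of the normal bundle. Let $\mu$ be the $K$-invariant probability measure on $P$ lying over the normalized volume of $L$. If $g$ is a continuous function on $\nu L$, polynomial of bounded degree on the fibres, put
\[
\bar g(v)=\int_Pg(x,\phi v)\,d\mu(x,\phi),\qquad \MM g=\Av^p(\bar g)\in A^p\otimes\C .
\]
Clearly $\MM\tilde b=b$.

\begin{lemma}[Averaging]
\label{L:averaging}
For every polynomial $f$ on $V_\C$ and every $v\in\nu_\C$,
\[
\Av(f)(p+v)=\MM(f\circ E)(v).
\]
\end{lemma}
\begin{proof}
On a thin tube around $L$, Lebesgue measure is $J\,dx\,dw$, where $J=\det(1-S_w)$. The function $\psi=\frac12d(L,\cdot)^2$ is smooth and basic there, so $\Delta\psi$ is basic by Theorem \ref{T:LR}. Since $\nabla\psi$ is the Euler field of the fibres,
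\[
\log J(x,w)=\int_0^1\big(\Delta\psi(x+tw)-\dim\nu\big)\frac{dt}{t}.
\]
Hence $J$ is basic. For any continuous basic function $\beta$ supported in the tube, we obtain
\[
\int_Vf\beta=\operatorname{vol}(L)\int_\nu\MM(f\circ E)\,\beta J,
\]
where $\beta$ and $J$ are restricted to the slice. The left side is unchanged if $f$ is replaced by $\Av(f)$, and $\MM(\Av(f)\circ E)=\Av(f)(p+\cdot)$. So the difference of the two sides in the statement is a basic polynomial on $\nu$ which is orthogonal to all the functions $\beta J$. It therefore vanishes.
\end{proof}

Recall that a compact set $C\In V_\C$ is \emph{polynomially convex} if, for each $y\notin C$, some polynomial $f$ satisfies $|f(y)|>\max_C|f|$. By the Oka--Weil Theorem \cite[Section 2.7]{Hormander}, a function holomorphic near such a set is a uniform limit of polynomials on a neighbourhood of it.

\begin{proposition}
\label{P:etale}
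Let $w\in\nu^0_\C$ and $L_w=\{(x,w(x))\ |\ x\in L\}\In\nu L_\C$. Suppose that $E$ is injective on $L_w$, that it is a local biholomorphism at each point of $L_w$, and that $E(L_w)$ is polynomially convex. Then $e$ is \'etale at $\pi^p(w)$.
\end{proposition}
\begin{proof}
As $L_w$ is compact, $E$ maps a neighbourhood of $L_w$ biholomorphically onto a neighbourhood of $E(L_w)$. Given $b\in A^p\otimes\C$, the Oka--Weil Theorem yields polynomials $f_i$ such that $f_i\circ E\to\tilde b$ uniformly near $L_w$. Their derivatives converge as well.

The operator $\Av^p$ preserves degrees and commutes with translation by $w$. So the $j$-jet of $\MM g$ at $w$ depends only on the fibrewise $j$-jet of $g$ along $L_w$, and it does so continuously. By Lemma \ref{L:averaging}, the $j$-jets at $w$ of $\Av(f_i)(p+\cdot)$ converge to that of $\MM\tilde b=b$. The $j$-jets of restrictions of basic polynomials form a subspace of a finite-dimensional space, which is closed. Thus Lemma \ref{L:criterion} applies.
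\end{proof}

It remains to find suitable $p$ and $w$ over a given point of $Z$.

\begin{lemma}[Shortest vectors]
\label{L:shortest}
For every $c\in Z$, the fibre $\pi^{-1}(c)$ contains a vector $z$ of minimal norm with the following property. If $\gamma\In V$ is the span of $\operatorname{Re}z$ and $\operatorname{Im}z$, then $\gamma\In\nu_y$ for every $y\in\gamma$.
\end{lemma}
\begin{proof}
Let $X$ be a real polynomial vector field which annihilates $A$. It is tangent to the leaves at generic points, where the gradients of basic polynomials span the normal space. We claim that for all $a\in A\otimes\C$ and $y\in V_\C$,
\begin{equation}
\label{E:horizontal}
\langle X(y'),y''\rangle=0\qquad\text{whenever } y',y''\in\operatorname{span}_\C\big(y,\nabla a(y)\big).
\end{equation}
Write $y'=sy+t\nabla a(y)$. Suppose first that all the data are real, $y$ is generic, and $(s,t)$ is close to $(1,0)$. Then both $y'$ and $\nabla a(y)$ are normal to the leaf at $y'$, and the claim holds. It is a polynomial identity in $s$, $t$, $y$ and the coefficients of $a$, so it holds in general.

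Let $\delta$ be the minimal norm on $\pi^{-1}(c)$. For $\lambda>0$, let $y_\lambda$ minimize
\[
|y|^2+\lambda\sum_i|\rho_i(y)-\rho_i(c)|^2
\]
on $V_\C$. The minimum is at most $\delta^2$. So, along a sequence $\lambda\to\infty$, the points $y_\lambda$ converge to some $z\in\pi^{-1}(c)$ with $|z|=\delta$. The critical point equation reads $\overline{y_\lambda}=\nabla a_\lambda(y_\lambda)$, where $a_\lambda$ is a complex linear combination of the $\rho_i$. Applying \eqref{E:horizontal} and passing to the limit, we get $X(y)\perp\gamma$ for every $y\in\gamma$.

It remains to see that every vector in $T_yL_y$ has the form $X(y)$. Such a vector extends to a smooth field tangent to the leaves. The Taylor series of this field at $y$ is a formal solution of the linear system $\langle X,\nabla\rho_i\rangle=0$. The ring of formal power series is flat over $\R[V]$, so formal solutions are generated by polynomial ones. Evaluating at $y$ finishes the proof.
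\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:slice}c)]
Let $c\neq\pi(0)$, and take $z\neq0$ and $\gamma$ as in Lemma \ref{L:shortest}.

We first choose a non-zero $p\in\gamma$ at which $\gamma\In\nu^0$. If $\dim\gamma=1$, any non-zero $p$ will do. If $\dim\gamma=2$, take an orthonormal basis $p_0,u$ of $\gamma$ and put $p=p_0+\epsilon u$, with $\epsilon>0$ small. The basic function $\frac12d(L_{p_0},\cdot)^2$ is smooth near $p$, and its gradient at $p$ is $\epsilon u$. Its linear Taylor term on the slice at $p$ lies in $A^p$, so $u\in\nu^0$. Since also $p\in\nu^0$, we get $\gamma\In\nu^0$.

Put $w=z-p\in\nu^0_\C$. Then $e(\pi^p(w))=c$, and $E(x,w(x))=\phi z$ for $(x,\phi)\in P$. We check the three hypotheses of Proposition \ref{P:etale}.

There is $\sigma\in\C$ with $p=\operatorname{Re}(\sigma z)$. Then $x=\phi p=\operatorname{Re}(\sigma\phi z)$, so $E$ is injective on $L_w$.

Next, $1-S_{w(x)}=-S_{\phi z}$. If $\dim\gamma=1$, this is a non-zero multiple of the identity. Otherwise $z=\alpha p+\beta u$, with $\alpha,\beta\in\C$ linearly independent over $\R$. Then $-S_{\phi z}=\alpha-\beta S_{\phi u}$, which is invertible because $S_{\phi u}$ has real eigenvalues.

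Finally, $C=E(L_w)$ lies in $\pi^{-1}(c)$ and in the sphere of radius $|z|$. Its polynomial hull therefore lies in $\pi^{-1}(c)$ and in the closed ball of that radius. As $z$ has minimal norm in the fibre, the hull lies in the sphere. If $y$ is a point of this sphere outside $C$, then the modulus of the affine function $|z|^2+\langle\bar y,\cdot\rangle$ is larger at $y$ than anywhere on $C$. So $C$ is polynomially convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:fibres}]
For $c=\pi(0)$ take $p=0$. Otherwise take $p$ and $w$ as in Theorem \ref{MT:slice}c). Translation by $w$ is an automorphism of $P_\C\times_{K_\C}\nu_\C$. It covers an automorphism of $Z^p$ which takes $\pi^p(0)$ to $\pi^p(w)$. Both points lie in $U$, and $e$ sends them to $\pi(p)$ and $c$. The first two claims now follow from Theorem \ref{MT:slice}b).

The same argument, with $w\in\nu^0$ real and small, shows that the isomorphism type of $\pi^{-1}(\pi(p))$ is locally constant along each stratum of $V/\F$. There are finitely many strata.
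\end{proof}

\section{Homogeneous foliations}
\label{S:homogeneous}

This section is devoted to Theorem \ref{MT:homogeneous}. In subsection \ref{SS:vertical} we express homogeneity in terms of the sheaf of vertical vector fields, and describe this sheaf by slices. In subsection \ref{SS:planes} we study its restriction to the normal space of a regular leaf. Subsection \ref{SS:induction} completes the proof by induction.

\subsection{Vertical vector fields}
\label{SS:vertical}

Let $\KK\In\Sh_{V_\C}\otimes V_\C$ be the sheaf of vector fields annihilating $A$. It has rank $\ell$, and it is saturated, meaning that the quotient is torsion-free. In particular it is a subbundle outside a set of codimension two. We use the same letter for its analytification. Let $\KK^p$ be the corresponding sheaf on $\nu_\C$. By Theorem \ref{T:MR}d), it does not matter whether $\KK^p$ is defined by $\F^p$ or by $\F^p_0$.

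\begin{definition}
The foliation $\F$ is \emph{framed} if $\KK$ is free, with a basis of linear vector fields.
\end{definition}

This property is preserved by linear isomorphisms, and by adding or removing a factor foliated by points.

\begin{lemma}
\label{L:linear}
If $\KK$ contains $\ell$ linear vector fields which are independent at some point, then $\F$ is homogeneous.
\end{lemma}
\begin{proof}
The real and imaginary parts of these fields annihilate $A$, which contains $|x|^2$. So they lie in the Lie algebra of the compact group of isometries preserving each leaf. The identity component $G$ of this group is then transitive on generic leaves. Hence every $G$-invariant polynomial agrees with its average on an open set, and so is basic. Invariant polynomials separate orbits, so every leaf is an orbit.
\end{proof}

\begin{lemma}[Transfer]
\label{L:transfer}
Wherever $E:\nu L_\C\to V_\C$ is a local biholomorphism, it identifies $\KK$ with $TL_\C\oplus\KK^p$, in a local trivialization of $P_\C$. If the reduced slices at all non-zero points are framed, then $\KK$ is locally free on $V_\C\setminus N$.
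\end{lemma}
\begin{proof}
The sheaf $TL_\C\oplus\KK^p$ consists of the fields annihilating all the functions $\tilde b$. It agrees with the pull-back of $\KK$ over $U$. Both sheaves are saturated, so they agree wherever $E$ is a local biholomorphism. By Theorem \ref{MT:slice}b) and c), every point outside $N$ is the image of such a point, for some $p\neq0$.
\end{proof}

In particular $\KK$ is a subbundle near every regular real point. Near a boundary point of multiplicity one, there are holomorphic coordinates
\[
x_1,\ldots,x_{\ell-1},\quad z=(z_1,z_2),\quad t_1,\ldots,t_{k-1}
\]
in which $\KK$ has the basis
\begin{equation}
\label{E:basis}
\frac{\partial}{\partial x_1},\ \ldots,\ \frac{\partial}{\partial x_{\ell-1}},\qquad
R=z_1\frac{\partial}{\partial z_2}-z_2\frac{\partial}{\partial z_1}.
\end{equation}
Here $\{z=0\}$ is the complexification of the manifold of nearby boundary points. On the slice, $z$ is the linear projection onto the reduced factor.

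\subsection{Horizontal planes}
\label{SS:planes}

In this subsection we assume that $k\geq2$ and that all boundary points have multiplicity one.

Let $x$ be regular, and $T=T_xL_x$. Each $y\in\nu_x$ extends near $x$ to a normal field $y(x')=\phi y$ along $L_x$, with values in $L_y$. Its derivative is a linear map $h_y:T\to V$. This map depends linearly on $y$, and we extend it to $y\in(\nu_x)_\C$. The map $h_x$ is the inclusion, and the $T$-component of $h_y$ is $-S_y$. Along a horizontal geodesic through $x$, the vectors $h_y(u)$ are the Jacobi fields of variations along the leaves. These span the tangent space of the leaf at every time \cite{LT,MR20}, so
\begin{equation}
\label{E:span}
h_y(T)=T_yL_y\qquad\text{for real } y\in\nu_x .
\end{equation}

Call a real plane $\gamma=\operatorname{span}(x,v)$, with $v\in\nu_x$, \emph{typical} if each of its non-zero points is regular or a boundary point. Almost every pair $(x,v)$ spans a typical plane (cf.\ \cite{LT}). Indeed, these pairs form a manifold of dimension $n+k$. The points whose reduced slice has ambient dimension $s$ and codimension $j$ form a manifold of dimension $n-s$, and their normal spaces have dimension $s+k-j$. So the pairs spanning a horizontal plane through such a point depend on at most $n+k-j+1$ parameters. This is less than $n+k$ when $j\geq2$.

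Let $\omega$ be a homogeneous polynomial $\ell$-vector field, with coprime coefficients, which spans $\Lambda^\ell\KK$ at generic points. Wherever $\KK$ is locally free, the wedge product of a local basis is a unit multiple of $\omega$.

\begin{lemma}
\label{L:line}
Let $\gamma$ be a typical plane through $x$, and let $y\in\gamma_\C$ be non-zero.
\begin{enumerate}[a)]
\item If $y$ is not a multiple of a boundary point, then $h_y$ is injective and $\KK$ is a subbundle near $y$.
\item If $y$ is a boundary point, then $z$, $\omega$ and $\Lambda^\ell h$, restricted to $\gamma_\C$, vanish at $y$ to order exactly one.
\end{enumerate}
Consequently $\omega$ has degree $\ell$.
\end{lemma}
\begin{proof}
a) For multiples of regular real points, use \eqref{E:span} and Lemma \ref{L:transfer}. Otherwise $y=\alpha x+\beta v$ with $\alpha/\beta\notin\R$, and $-S_y=\alpha-\beta S_v$ is invertible. So $h_y$ is injective, and the exponential map of $L_x$ is a local biholomorphism at $(x,y-x)$. Lemma \ref{L:transfer} applies, with $\KK^x=0$.

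b) The plane $\gamma$ lies in $\nu_y$, where $z$ is linear. If $z$ vanished on $\gamma$, all points of $\gamma$ near $y$ would be singular. This is impossible by \eqref{E:span}, because $h$ is injective at generic points of $\gamma$. The claims about $z$ and $\omega$ follow from \eqref{E:basis}.

By \eqref{E:span}, the kernel of $h_y$ is spanned by one real vector $u$. As $S_y$ is symmetric, $u$ is orthogonal to $h_y(T)$. Since $h_{y+tx}(u)=tu$, the zero of $\Lambda^\ell h$ is simple.

Thus the restrictions of $\omega$ and $\Lambda^\ell h$ to $\gamma_\C$ are proportional and have the same zeros. So they have the same degree, namely $\ell$.
\end{proof}

\begin{lemma}
\label{L:framed}
If $\F$ is homogeneous, then it is framed.
\end{lemma}
\begin{proof}
Choose $\ell$ Killing fields tangent to the leaves and independent at a regular point. Their wedge product is a polynomial multiple of $\omega$ of degree $\ell$. By Lemma \ref{L:line} it is a constant multiple, so it does not vanish in codimension one. By Cramer's rule and Hartogs' Theorem, these fields form a basis of $\KK$.
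\end{proof}

The next proposition is the main step in the proof of Theorem \ref{MT:homogeneous}.

\begin{proposition}
\label{P:plane}
If $\F$ is not critical and $\KK$ is locally free on $V_\C\setminus N$, then $\F$ is homogeneous.
\end{proposition}
\begin{proof}
For some regular $x$, the cone $N\cap(\nu_x)_\C$ has codimension at least three, and it does not contain $x$. So for generic real $v,v'\in\nu_x$, the three-dimensional space $\Pi=\operatorname{span}_\C(x,v,v')$ meets $N$ only at $0$. This is an open condition on $(x,v,v')$, so we may also assume that $\gamma=\operatorname{span}(x,v)$ is typical.

As $\KK$ is graded, it defines a subsheaf $\TT\In\Sh(1)\otimes V_\C$ on $\PP(V_\C)$. Its global sections are the linear fields in $\KK$, and it is locally free near the projective plane $\PP(\Pi)$.

\emph{Step 1: the restriction of $\TT$ to $\PP(\Pi)$ is trivial.}
For $u\in T$, the map $y\mapsto h_y(u)$ is a rational section of $\TT|_{\PP(\Pi)}$, by \eqref{E:span}. We claim that, as $u$ runs through a basis of $T$, these sections are regular and form a frame. If this fails, it fails along a curve, and every curve meets the line $\PP(\gamma_\C)$. So it suffices to check the claim near the points of this line. Lemma \ref{L:line}a) deals with all of them except the boundary points.

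Near a boundary point $y_0\in\gamma$, expand $h_y(u)$, for $y\in\Pi$, in the basis \eqref{E:basis}. The coefficients of the fields $\partial/\partial x_i$ are holomorphic. The coefficient $g$ of $R$ is meromorphic, and
\[
dz(h_y(u))=(-gz_2,\,gz_1)
\]
is holomorphic. If $z_1|_\Pi$ and $z_2|_\Pi$ have no common factor at $y_0$, then $g$ is holomorphic.

Otherwise Lemma \ref{L:line}b) gives $z|_\Pi=sz'$, where $s(y_0)=0$, $ds(y_0)\neq0$ and $z'(y_0)\neq0$. The smooth hypersurface $\{s=0\}=\Pi\cap\{z=0\}$ is invariant under conjugation, so it is the complexification of its real locus. The points of this locus are boundary points. There $h_y(u)$ is tangent to the leaf, so $dz(h_y(u))=0$. Hence $gsz'$ is divisible by $s$, and again $g$ is holomorphic.

The sections are therefore regular at $y_0$. Their determinant in the basis \eqref{E:basis} is $\Lambda^\ell h/\omega$, up to a unit. It does not vanish at $y_0$, by Lemma \ref{L:line}b). This proves the claim.

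\emph{Step 2: every section on $\PP(\Pi)$ extends to $\PP(V_\C)$.}
Let $\II$ be the ideal sheaf of $\PP(\Pi)$. By Step 1 and local freeness, $\II^j\TT/\II^{j+1}\TT$ is a direct sum of copies of $\Sh_{\PP^2}(-j)$, so its first cohomology vanishes. The section $h(u)$ thus extends to a compatible sequence of sections of the sheaves $\TT/\II^j\TT$.

For $j\geq2$ the sheaf $\Sh_{\PP^2}(1-j)$ has no sections. It follows that, for $j\geq2$, the sections of $\Sh(1)/\II^j\Sh(1)$ are exactly the linear forms on $V_\C$. So the images of our sections in $(\Sh(1)/\II^j\Sh(1))\otimes V_\C$ all come from one linear vector field $\xi$, with $\xi(x)=u$. For $a\in A$, the polynomial $\langle\xi,\nabla a\rangle$ vanishes to infinite order along $\Pi$, and therefore vanishes. Thus $\xi$ lies in $\KK$. Since $u\in T$ was arbitrary, Lemma \ref{L:linear} applies.
\end{proof}

\subsection{Induction on slices}
\label{SS:induction}

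\begin{proof}[Proof of Theorem \ref{MT:homogeneous}]
The slices of a homogeneous foliation are homogeneous. Conversely, assume that the critical reduced slices of $\F$ are homogeneous. We show that every reduced slice $\F'$ of $\F$ is framed, by induction on its ambient dimension. Applied at the origin, this proves the theorem, by Lemma \ref{L:linear}.

By Theorem \ref{T:MR}a), every reduced slice of $\F'$ is locally foliated diffeomorphic to a reduced slice of $\F$. Differentiating at the origin, the two are linearly isomorphic. In particular the boundary points of $\F'$ have multiplicity one.

If $\F'$ has codimension at most one, it is either the foliation of the zero space or that of $\R^2$ by concentric circles. Both are framed. Otherwise subsection \ref{SS:planes} applies to $\F'$, and by Lemma \ref{L:framed} it is enough to show that $\F'$ is homogeneous. If $\F'$ is critical, this is our assumption. If it is not, note that its reduced slices at non-zero points have smaller ambient dimension, so they are framed by induction. Lemma \ref{L:transfer} and Proposition \ref{P:plane} then show that $\F'$ is homogeneous.
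\end{proof}

\begin{remark}
\label{R:examples}
Whether a foliation is critical is often easy to decide.

If $\F$ is polar, then $\nu_x$ is a section, and the basic polynomials restrict onto the invariants of a finite reflection group \cite{Terng}. So $N\cap(\nu_x)_\C=\{0\}$, and $\F$ is critical exactly when its rank is at most two. Isoparametric hypersurfaces with simple principal curvatures are homogeneous, by work of Cartan, Takagi \cite{Takagi} and Dorfmeister--Neher \cite{DN}. So Theorem \ref{MT:homogeneous} recovers the multiplicity one case of \cite{Thorbergsson}, without using buildings.

Suppose instead that $V=V_1\oplus V_2\oplus V_3$ is an orthogonal sum of non-zero subspaces which are unions of leaves. Then each $|x_i|^2$ is basic. For generic $x$, the components $x_1,x_2,x_3$ span a three-dimensional subspace of $(\nu_x)_\C$ which meets $N$ only at $0$, so $\F$ is not critical. Hence every inhomogeneous foliation with boundary multiplicities one has an inhomogeneous reduced slice with at most two irreducible summands.

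Finally, the octonionic Hopf foliation of $\R^{16}$ is critical, since $N$ contains every isotropic vector of $(\nu_x)_\C$ orthogonal to $x$. It has no boundary points, and its reduced slices at non-zero points are trivial. So the bound ``two'' in the definition of critical cannot be lowered.
\end{remark}

\end{document}
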